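\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{A pointwise converse to the Hitchin--Thorpe inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler form and the Pontryagin form of a metric on a closed oriented four-manifold integrate to $2\chi/2=\chi$ and $3\tau$. We show that every pair of four-forms with these integrals is a $C^\infty$ limit of such pairs of characteristic forms. It follows that the strict Hitchin--Thorpe inequality holds if and only if some metric satisfies it at every point. This pointwise inequality is a pinching condition on the trace-free Ricci tensor, and the equivalence fails for every smaller pinching constant.
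\end{abstract}

\maketitle

Let $(M,g)$ be a closed, connected, oriented Riemannian four-manifold. Chern--Weil theory assigns two four-forms to $g$, the Euler form $e(g)$ and the first Pontryagin form $p(g)$. Their integrals are the Euler characteristic $\chi$ and three times the signature $\tau$. In terms of the scalar curvature $s$, the trace-free Ricci tensor $\Ric_0$ and the two halves $W^\pm$ of the Weyl operator,
$$
2e(g)\pm p(g)=\frac1{8\pi^2}\Big(\frac{s^2}{12}+4|W^\pm|^2-|\Ric_0|^2\Big)\vol_g .
$$
For an Einstein metric both forms are non-negative. This gives the inequality $2\chi\ge3|\tau|$ of Thorpe \cite{Th} and Hitchin \cite{Hi}.

\smallskip

Pointwise estimates of the same two forms also restrict the topology under pinching assumptions, see Polombo \cite{Po} and Bettiol--Kummer--Mendes \cite{BKM}. On the other hand, Einstein metrics are subject to further obstructions. These come from simplicial volume, entropy and Seiberg--Witten theory \cite{Gr1,Sa,Le1}, and are surveyed in \cite{Le2}. It is thus natural to ask for which pinching conditions the Hitchin--Thorpe inequality is the only obstruction. For $c>0$ consider the condition that, at every point,
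\begin{equation}\tag{$P_c$}
|\Ric_0|^2<c\,\Big(\frac{s^2}{12}+4\min\{|W^+|^2,|W^-|^2\}\Big).
\end{equation}
For $c=1$ it says that $2e(g)+p(g)$ and $2e(g)-p(g)$ are both positive.

\begin{thmA}
A closed, connected, oriented four-manifold has a metric satisfying $(P_1)$ if and only if $2\chi>3|\tau|$. In this case such metrics are $C^0$ dense among all metrics. For every $c<1$ there is a simply connected four-manifold with $2\chi>3|\tau|$ on which no metric satisfies $(P_c)$.
\end{thmA}

The existence statement belongs to the converse problem of Chern--Weil theory, which asks which representatives of the characteristic classes come from a Riemannian metric. For surfaces, Wallach and Warner \cite{WW} showed that all of them do; see \cite{KW,Gl} for the related problem of prescribing curvature functions. In dimension four the problem concerns two forms, which have to be produced by one and the same metric. We determine the closure of the set of pairs that occur.

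\begin{thmB}
Let $(M,g)$ be a closed, connected, oriented Riemannian four-manifold, and let $\alpha,\beta$ be smooth four-forms with $\int_M\alpha=\chi$ and $\int_M\beta=3\tau$. Then there are smooth metrics $g_i$, converging uniformly to $g$, such that
$$
e(g_i)\to\alpha,\qquad p(g_i)\to\beta,\qquad \vol_{g_i}\to\vol_g\qquad\text{in } C^\infty .
$$
\end{thmB}

For a locally homogeneous metric both characteristic forms are constant multiples of the volume form. By Theorem B this can be achieved on every $M$ up to an arbitrarily small error. Theorem B is an approximation theorem, which is all that an open condition like $(P_1)$ requires. We do not prove that every pair $(\alpha,\beta)$ is attained exactly, and it would be interesting to decide this.

\smallskip

For the proof we slice a coordinate chart by hypersurfaces and let their metric oscillate rapidly from one slice to the next. Averaging over the oscillation reduces the problem to the algebra of symmetric $3\times3$ matrices. Oscillating deformations of this kind go back to Nash \cite{Na}, and the use of loops with prescribed averages comes from Gromov's convex integration \cite{Gr2}. The model for Theorem B is Lohkamp's approximation theorem for scalar curvature \cite{Lo}. We can treat two forms at once because they respond at different scales. At wavelength $\varepsilon$, waves of amplitude $\varepsilon$ change the averaged Euler form. Waves of amplitude $\varepsilon^{3/2}$ leave it alone, but still change the averaged Pontryagin form. We therefore correct $e$ first and $p$ afterwards.

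\smallskip

Section 1 contains the formulas and the general position statements that we need. We treat the Pontryagin form in Section 2 and the Euler form in Section 3. The two theorems are deduced in Section 4.

\section{Preliminaries}

\subsection{The characteristic forms of a sliced metric}
Let $t$ be a function without critical points on an oriented Riemannian four-manifold. We call its level sets \emph{leaves}. Let $\gamma$ be their induced metric, $N=|dt|^{-1}$, $\nu$ the unit normal with $dt(\nu)>0$, and $\partial=N\nu$. Then $dt(\partial)=1$, and the second fundamental form of the leaves is $K=\frac1{2N}L_\partial\gamma$. We orient the leaves so that $\mu=dt\wedge\vol_\gamma$ is positive.

Unless stated otherwise, vectors and tensors are tangent to the leaves, and $\nabla$, $\dv$ and $\curl$ refer to $\gamma$. The curl of a two-tensor acts on its first index. We write $v^2=v\otimes v$, and $\cof$ for the cofactor matrix. Let $G$ be the symmetric tensor such that $G(v,v)$, for a unit vector $v$, is the intrinsic sectional curvature of the plane $v^\perp$. For symmetric $A$ set
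$$
F(A)=\la G,A\ra-\det A,\qquad\text{so that}\qquad dF_A=\la G-\cof A,\,\cdot\,\ra .
$$
We put $E=G-\cof K$ and let $B$ be the symmetric part of $\curl K$. Note that $B$ is trace-free.

The curvature tensor of $g$ has three blocks. By the Gauss and Codazzi equations, the tangential block is given by $E$ and the mixed block by $\curl K$. The third is
\begin{equation}\label{radial}
R(\cdot,\nu,\nu,\cdot)=-N^{-1}L_\partial K+K\circ K-N^{-1}\nabla^2N .
\end{equation}
In $p(g)=\frac1{4\pi^2}\sum_{a<b}\Omega_{ab}\wedge\Omega_{ab}$, the block \eqref{radial} occurs only in the terms $\Omega_{i\nu}\wedge\Omega_{i\nu}$, where it is paired with $\curl K$. Hence
\begin{equation}\label{pont}
p(g)=\big(c_0\la L_\partial K,\curl K\ra+Q\big)\mu .
\end{equation}
Here $c_0\ne0$ is a universal constant, and $Q$ is a smooth expression in $\gamma$, $N$, $K$ and their derivatives along the leaves.

For the Euler form we use the following version of Chern's transgression formula \cite{Ch}:
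\begin{equation}\label{euler}
-4\pi^2e(g)=dt\wedge L_\partial\big(F(K)\vol_\gamma\big)+\dv\dv\big(N(G+\cof K)\big)\,\mu .
\end{equation}
To derive it, consider forms on the four-manifold with values in the exterior algebra of $\nu^\perp$. Let $D$ be the exterior covariant derivative of the induced connection on $\nu^\perp$, let $\mathbf R$ be its curvature, and let $a$ be the ambient derivative of $\nu$. The curvature of $g$ is $\mathbf R-\frac12a^2+(Da)\nu$. Its square is $2(D\Phi)\nu$, where $\Phi=\mathbf Ra-\frac16a^3$. Regarding $\Phi$ as an ordinary three-form, we get $-4\pi^2e(g)=d\Phi$.

The restriction of $\Phi$ to a leaf is $F(K)\vol_\gamma$. Let $R_\gamma$ be the curvature of the leaf as a double form, and $D'$ the exterior covariant derivative in the second slot. On a leaf we have $\iota_\partial a=-D'N$. The pair symmetry of the curvature tensor gives $\iota_\partial(\mathbf R-\frac12a^2)=-ND'K$, that is, $\iota_\partial\mathbf R=-D'(NK)$. Since $D'R_\gamma=0$,
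$$
\iota_\partial\Phi=-D'(NK)K-(D'N)(R_\gamma-\tfrac12K^2)=-D'\big(N(R_\gamma+\tfrac12K^2)\big),
$$
where the products are those of double forms. The double dual of $R_\gamma+\frac12K^2$ is $G+\cof K$. Now \eqref{euler} follows from $d\Phi=dt\wedge(L_\partial\Phi-d\iota_\partial\Phi)$.

\subsection{Generic metrics}
Where $E$ and $B$ are linearly independent, let $\mathcal W$ be the rank four bundle of symmetric tensors orthogonal to both. For symmetric tensors $A,A'$ define the vector $(A\times A')_i=\sum\epsilon_{ijk}A_{jl}A'_{kl}$. Let $\mathcal D_x$ be the span of all $A\times A'$ with $A,A'\in\mathcal W_x$.

\begin{lem}\label{generic}
Let $t$ be the first coordinate on $\R^4$, and fix a closed cube. After an arbitrarily $C^\infty$ small perturbation supported near the cube, any metric has the following properties on it.
\begin{itemize}
\item[(a)] $E$ and $B$ are linearly independent and $\dim\mathcal D\ge2$.
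\item[(b)] The set $\Gamma=\{\dim\mathcal D=2\}$ contains no surface that lies in a leaf.
\item[(c)] The set where $G$ has rank at most one contains no open piece of a leaf.
\end{itemize}
\end{lem}

We call such a metric \emph{generic}.

\begin{proof}
The curvature at a point can be prescribed by the second derivatives of the metric. So the map from $2$-jets of metrics to the $11$-dimensional space of pairs $(E,B)$ is a submersion. The same holds for the map to the tensor $G$. The sets below are semialgebraic, and we apply the jet and multijet transversality theorems \cite[Ch.~II]{GG} to their strata.

The linearly dependent pairs have codimension $5$. Now let $E,B$ be independent, let $v$ be a unit vector, and let $J$ be the action on symmetric tensors of the infinitesimal rotation about $v$. It is skew, has rank $4$, and its kernel is spanned by $\gamma$ and $v^2$. Furthermore $\la v,A\times A'\ra=\pm\frac12\la JA,A'\ra$. Thus $v\perp\mathcal D$ means that $J\mathcal W\subset\mathcal W^\perp$. For dimension reasons this forces $\ker J\subset\mathcal W$ and $J\mathcal W=\mathcal W^\perp$. Hence $E$ and $B$ lie in the image of $J$, and $\la J^{-1}E,B\ra=0$. These pairs form a set of dimension $7$. Letting $v$ vary, we see that the condition $\dim\mathcal D\le2$ has codimension at least $2$.

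If $\dim\mathcal D\le1$, then $E$ and $B$ are trace-free and vanish on a common plane. Such pairs depend on $2+2+2$ parameters and so have codimension $5$. This proves (a).

By multijet transversality, the pairs of distinct points of $\Gamma$ on a common leaf form a set of dimension at most $8-2-2-1=3$. A surface as in (b) would give a four-dimensional set of such pairs, so (b) holds. Finally, (c) holds since the tensors of rank at most one have codimension $3$.
\end{proof}

We will use (b) and (c) through the following fact. If a vector valued distribution $w$ satisfies $Xw=Cw$, for a smooth vector field $X$ and a smooth matrix $C$, then $\supp w$ is invariant under the local flow of $X$.

\subsection{Oscillating families}
For a small symmetric tensor $h$, let $g[h]$ be the metric with leaf metric $\gamma+h$, with $\partial$ still normal to the leaves, and with $N$ changed so that the volume form stays the same.

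We will take $h$ to depend on $x$, on an angle $\theta\in\R/2\pi\Z$ and on a small parameter $\delta$, and substitute $\theta=t/\delta^a$ with $a=1$ or $2$. Derivatives along the leaves do not act on $\theta$, whereas $L_\partial$ acquires the term $\delta^{-a}\partial_\theta$. A bar denotes the average over $\theta$. Taylor's theorem gives:

\begin{lem}\label{taylor}
Let $f(x,\theta,\delta)$ be smooth and compactly supported in $x$. If its Taylor coefficients in $\delta$ of order at most $ar$ do not depend on $\theta$, then $f(x,t/\delta^a,\delta)$ converges to $\overline{f(x,\cdot,0)}$ in $C^r$ as $\delta\to0$.
\end{lem}

Finally, call a compactly supported four-form $\rho$ on $\R^4$ \emph{balanced} if $\rho=dt\wedge\eta$, where $\eta$ has integral zero on every leaf. By the Poincar\'e lemma with parameters, we then have, for any metric, $\rho=(\dv Y)\mu$ with $Y$ compactly supported. The support of $Y$ can be taken in any open cube containing $\supp\rho$.

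\section{The Pontryagin form}

We begin with the waves of small amplitude. In the following lemma $t$ can be any function without critical points.

\begin{lem}\label{small}
Suppose that $E$ and $B$ are linearly independent on an open set. Let $k_0(x,\theta)$ and $l(x,\theta)$ be sections of $\mathcal W$ with compact support in this set and with average zero. For every $r$ there are metrics $g_\delta$, with the volume form of $g$ and equal to $g$ outside these supports, such that $g_\delta\to g$ in $C^1$ and
$$
e(g_\delta)\to e(g),\qquad p(g_\delta)\to p(g)+c_0\,\overline{\la\partial_\theta k_0,\curl k_0\ra}\,\mu\qquad\text{in }C^r.
$$
If $k_0=0$, then up to $O(\delta)$ the only change in the curvature is that $-N^{-1}\partial_\theta l(x,t/\delta^2)$ is added to $R(\cdot,\nu,\nu,\cdot)$.
\end{lem}

\begin{proof}
Put $\theta=t/\delta^2$ and $g_\delta=g[\delta^3(h_0+\delta h_1+\dots+\delta^{2r+1}h_{2r+1})]$. Here $\partial_\theta h_j=2Nk_j$, the $h_j$ and $k_j$ have average zero, and $k_1,k_2,\dots$ are still to be chosen. Then
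$$
K_\delta=K+\delta k_0+\delta^2k_1+O(\delta^3).
$$
By \eqref{pont} and \eqref{euler}, the only terms of $e(g_\delta)$ and $p(g_\delta)$ with a negative power of $\delta$ are multiples of $\delta^{-1}\partial_\theta\la E,k_0\ra$ and $\delta^{-1}\partial_\theta\la B,k_0\ra$. These vanish. So both forms are smooth in $(x,\theta,\delta)$, and at $\delta=0$ they equal
\begin{align*}
&e(g)-\tfrac1{4\pi^2}\,\partial_\theta\big(\la E,k_1\ra+\tfrac12d^2F_K(k_0,k_0)\big)\mu,\\
&p(g)+c_0\big(\partial_\theta\la B,k_1\ra+\la\partial_\theta k_0,\curl k_0\ra\big)\mu .
\end{align*}
The averages of these forms are the asserted limits.

For $j\ge1$, the tensor $k_j$ first enters the two forms at order $\delta^{j-1}$. It does so through non-zero multiples of $\partial_\theta\la E,k_j\ra$ and $\partial_\theta\la B,k_j\ra$. Since $E$ and $B$ are independent, we can choose the $\mathcal W^\perp$ components of $k_1,k_2,\dots$ in turn so that all coefficients of order at most $2r$ are independent of $\theta$. We let the $\mathcal W$ component be $l$ for $k_1$, and zero for the later $k_j$. Now apply Lemma~\ref{taylor} to $e(g_\delta)-e(g)$ and $p(g_\delta)-p(g)$.

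If $k_0=0$, then $k_1=l$, and the last claim follows from \eqref{radial} and the Gauss and Codazzi equations.
\end{proof}

\begin{prop}\label{propP}
Let $g$ be a metric on $\R^4$, let $\rho$ be balanced, and let $r\ge0$. There are metrics $g'$, equal to $g$ outside a fixed compact set, for which $g'-g$ is arbitrarily small in $C^0$ and
$$
\vol_{g'}-\vol_g,\qquad e(g')-e(g),\qquad p(g')-p(g)-\rho
$$
are arbitrarily small in $C^r$.
\end{prop}

\begin{proof}
We may assume that $g$ is generic on an open cube containing $\supp\rho$. Let $\mathcal M$ be the module of finite sums $\sum A_n\times A_n'$, where $A_n,A_n'$ are compactly supported sections of $\mathcal W$ over this cube. For $k_0=\sum_n(A_n\cos n\theta+A_n'\sin n\theta)$ we have
$$
\overline{\la\partial_\theta k_0,\curl k_0\ra}=\sum_n\frac n2\big(\la A_n',\curl A_n\ra-\la A_n,\curl A_n'\ra\big)=\dv\sum_n\frac n2A_n\times A_n' .
$$
By Lemma~\ref{small} it thus suffices to show that $\rho$ lies in the $C_c^\infty$ closure of the forms $(\dv X)\mu$ with $X\in\mathcal M$. We use the Hahn--Banach theorem.

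Let $u$ be a distribution annihilating these forms. Then $Xu=0$ for all $X\in\mathcal M$, so $\nabla u$ is supported in $\Gamma$. Near any point choose a frame $X_1,X_2,X_3$ of the leaves with $X_1,X_2\in\mathcal M$, and set $w=X_3u$. For $i=1,2$, the distribution $X_iw=[X_i,X_3]u$ is a smooth multiple of $w$. Hence $\supp w$ is invariant under the flows of $X_1$ and $X_2$. If it were not empty, it would contain a surface lying in a leaf, contrary to Lemma~\ref{generic}(b). Thus $\nabla u=0$, and $u$ annihilates $\rho=(\dv Y)\mu$.
\end{proof}

\section{The Euler form}

Here we prove the analogous statement for $e$, making no attempt to control $p$.

\begin{prop}\label{propE}
Let $g$ be a metric on $\R^4$, let $\rho$ be balanced, and let $r\ge0$. There are metrics $g'$, equal to $g$ outside a fixed compact set, for which $g'-g$ is arbitrarily small in $C^0$, and $\vol_{g'}-\vol_g$ and $e(g')-e(g)-\rho$ are arbitrarily small in $C^r$.
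\end{prop}

We will replace $K$ by a loop with average $K$. To keep the first term in \eqref{euler} bounded, the loop has to lie in a level set of $F$. The Euler form then changes through the average of the cofactor matrix along the loop.

\subsection{The level sets of $F$}
Fix a point $x$ with $E\ne0$, and let
$$
Z=\{A\mid F(A)=F(K),\ dF_A\ne0\}.
$$
For a unit vector $v$ we have
\begin{equation}\label{affine}
F(A+\sigma v^2)=F(A)+\sigma\big(G(v,v)-\det A|_{v^\perp}\big).
\end{equation}
So where $\det A|_{v^\perp}\ne G(v,v)$, the set $Z$ is a graph over the five entries of $A$ other than $A(v,v)$.

Let $\|G\|$ be the operator norm. Let $Z_1$, respectively $Z_2$, consist of those $A\in Z$ whose restriction to some plane is positive, respectively negative, definite with determinant greater than $\|G\|$. Let $Z_3$ consist of those whose restriction to some plane has determinant less than $-\|G\|$. By the description as a graph, with $v$ ranging over the sphere, each $Z_i$ is path connected.

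We say that the sign $+$ is \emph{available} at $x$ if the component of $K$ in $Z$ meets $Z_1\cup Z_2$, and that $-$ is available if it meets $Z_3$. By the implicit function theorem, these are open conditions on $x$.

\begin{lem}\label{signs}
If $E\neq0$ at $x$, then at least one sign is available. If in addition $G(v,v)<0$ for some $v$, then both are.
\end{lem}

\begin{proof}
Choose a unit vector $v$ with $E(v,v)=G(v,v)-\det K|_{v^\perp}\ne0$, and let $a_1,a_2$ be the eigenvalues of $K|_{v^\perp}$. The function $G(v,v)-a_1a_2$ is affine in each $a_i$. So we can make first $|a_1|$ and then $|a_2|$ as large as we like without decreasing its absolute value. By \eqref{affine} this gives a path in $Z$ from $K$ to one of the $Z_i$.

Now let $v$ be a unit vector with $G(v,v)=-\kappa<0$. Let $b$ be a tensor on $v^\perp$ with eigenvalues $\pm\sqrt\kappa$, extended by zero. Then
$$
F(\lambda b+\sigma v^2)=\lambda\la G,b\ra+\sigma\kappa(\lambda^2-1).
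$$
If $|\sigma|$ is large, this equals $F(K)$ for some $\lambda\in[\frac12,2]$. The resulting tensor has the two principal minors $\pm\lambda\sigma\sqrt\kappa$. It therefore lies in $Z_1\cap Z_3$ if $\sigma>0$, and in $Z_2\cap Z_3$ if $\sigma<0$. Hence $Z_1\cup Z_2\cup Z_3$ is connected.
\end{proof}

\subsection{Waves of large amplitude}
Call a tensor \emph{admissible} if it is a finite sum $T=\sum\varepsilon_ia_iv_i^2$ of the following kind. The functions $a_i\ge0$ are smooth with compact support, $v_i$ is a smooth unit field near $\supp a_i$, and on $\supp a_i$ we have $E\ne0$ and the sign $\varepsilon_i$ is available.

\begin{lem}\label{large}
If $T$ is admissible, the conclusion of Proposition~\ref{propE} holds for $\rho=-\frac1{4\pi^2}\dv\dv(NT)\,\mu$, with the change of metric supported in any given neighborhood of $\bigcup\supp a_i$.
\end{lem}

\begin{proof}
We first construct paths. Using a partition of unity, we may assume that each $\supp a_i$ lies in a small open set $O_i$. For $x\in O_i$, for small symmetric $A$ and for $s\ge0$, there is then a smooth family $P_i(x,A,s)$ with
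$$
P_i(x,A,0)=K+A,\qquad F(P_i)=F(K+A),\qquad dF_{P_i}\ne0,
$$
which for $s\ge1$ has the form
$$
P_i=sb_i+\frac{F(K+A)-s\la G,b_i\ra}{G(v_i,v_i)-s^2d_i}\,v_i^2 .
$$
Here $b_i(x)$ is a tensor on $v_i^\perp$, extended by zero, whose determinant $d_i$ on that plane satisfies $\varepsilon_id_i>\|G\|$.

Indeed, at a single point and for $A=0$ such a path exists, since $\varepsilon_i$ is available and the sets $Z_j$ are connected. Extend it smoothly to nearby $(x,A)$ with the prescribed values for $s=0$ and $s\ge1$. Then restore the equation $F(P_i)=F(K+A)$ by a small displacement along the gradient of $F$. Note that $P_i=O(s)$ and $\cof P_i=s^2d_iv_i^2+O(1)$ as $s\to\infty$, together with all derivatives in $(x,A)$.

\smallskip

Next we assemble the paths into loops. Choose disjoint closed arcs $J_i$ in a circle with coordinate $u$. Choose cutoff functions $\psi_i(u)$, supported in $J_i$ and equal to $1$ on a subarc $J_i'$, and $\varphi_i(x)$, supported in $O_i$ and equal to $1$ on $\supp a_i$. For large $\Lambda$ define
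$$
P(x,A,u)=P_i\big(x,A,\Lambda\varphi_i(x)\psi_i(u)\big)\quad\text{if }x\in O_i,\ u\in J_i,
$$
and $P=K+A$ otherwise. Let $m_i(u)$ be a smooth probability density supported in $J_i'$, and $m_0(u)$ one supported outside all $J_i$. With $w_i=a_i/(\Lambda^2|d_i|)$ and small $\eta>0$, set
$$
m(x,u)=(1-\eta)\Big(\big(1-\sum w_i\big)m_0+\sum w_im_i\Big)+\frac\eta{2\pi} .
$$
This is a positive probability density on $\R/2\pi\Z$, and we reparametrize the loops by $\theta=2\pi\int_0^um$. If we let first $\eta\to0$ and then $\Lambda\to\infty$, then
$$
\overline P\to K+A,\qquad\overline{\cof P}\to\cof(K+A)+T,
$$
with all derivatives in $(x,A)$.

We fix $\Lambda$ and $\eta$ for which the errors are as small as we wish. The equation $\overline P=K$ then has a unique small solution $A=A(x)$. It is small in $C^{r+2}$ and vanishes outside $\bigcup\supp\varphi_i$. Moreover $\overline{\partial_AP}$ is invertible. From now on $P$ and $\partial_AP$ are evaluated at this $A$.

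\smallskip

Finally put $\theta=t/\delta$ and $g_\delta=g[\delta(h_0+\delta h_1+\dots+\delta^{r+1}h_{r+1})]$. As before $\partial_\theta h_j=2Nk_j$ and all averages are zero, but now $k_0=P-K$. At $\delta=0$ the second fundamental form is $P$, and $F(P)=F(K+A)$ does not depend on $\theta$. By \eqref{euler}, the form $-4\pi^2e(g_\delta)$ is therefore smooth in $(x,\theta,\delta)$. Its average at $\delta=0$ is
$$
dt\wedge L_\partial\big(F(K+A)\vol_\gamma\big)+\dv\dv\big(N(G+\overline{\cof P})\big)\mu ,
$$
which is $C^r$ close to $-4\pi^2(e(g)+\rho)$.

For $j\ge1$ the tensor $k_j$ first enters at order $\delta^{j-1}$, through $\partial_\theta\big(dF_P(k_j)\big)\mu$. Given a function $f(x,\theta)$ supported over $\bigcup\supp\varphi_i$, take
$$
k_j=f\,\frac{G-\cof P}{|G-\cof P|^2}+(\partial_AP)A',
$$
where $A'(x)$ is determined by $\overline{k_j}=0$. Then $dF_P(k_j)=f+dF_{K+A}(A')$, so the term in question is $(\partial_\theta f)\mu$. We can thus make the coefficients of order at most $r$ independent of $\theta$, one after the other, and apply Lemma~\ref{taylor}.
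\end{proof}

\begin{lem}\label{divdiv}
Let $g$ be generic on an open set $U$, and let $Y$ be a vector field with compact support in $U$. Then $\dv Y$ can be approximated in $C^r$ by functions $\dv\dv T$, with $T$ symmetric and compactly supported in $U$.
\end{lem}

\begin{proof}
Let $u$ be a distribution on $U$ annihilating all $(\dv\dv T)\mu$. Then $\nabla^2u=0$. Hence the support of $\nabla u$ is locally a union of open pieces of leaves. Also $R_\gamma(\cdot,\cdot)\nabla u=0$, so $\nabla u$ vanishes where $G$ has rank at least two. By Lemma~\ref{generic}(c) we get $\nabla u=0$. Thus $u$ annihilates $(\dv Y)\mu$, and the Hahn--Banach theorem applies.
\end{proof}

\subsection{Proof of Proposition~\ref{propE}}
The tensor given by Lemma~\ref{divdiv} need not be admissible, since at some points only one sign is available. We deal with this by surrounding $\supp\rho$ with a wall on which both signs are available.

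Choose an open interval $I$ and a closed solid torus of revolution $V\subset\R^3$ such that $I\times\operatorname{int}V$ contains a cube around $\supp\rho$. Let $\Sigma=\bar I\times\partial V$, let $z$ be the Euclidean signed distance to $\partial V$, and let $w$ be the rotational vector field. Near $\Sigma$ the field $w$ has no zeros and is tangent to the level sets of both $t$ and $z$.

For the moment we slice by $z$. The condition that $E$ and $B$ are dependent, or that $w^2$ lies in their span, has codimension $4$. Since $\dim\Sigma=3$, after a small perturbation it holds nowhere near $\Sigma$. The projection $A$ of $w^2$ to $\mathcal W$ then satisfies $A(w,w)=|A|^2>0$. Apply Lemma~\ref{small} with $k_0=0$ and $l=C\varphi A\sin\theta$, where $\varphi$ is a cutoff function equal to $1$ on $\Sigma$.

Along $\Sigma$ this lowers $R(w,\nu,\nu,w)$ by $CN^{-1}|A|^2+O(\delta)$. If $C$ is large and then $\delta$ is small, the plane spanned by $w$ and the Euclidean gradient of $z$ has very negative curvature. This plane is tangent to a level set of $t$, whose second fundamental form hardly changes since $g_\delta\to g$ in $C^1$. So its intrinsic curvature is negative as well. The change in $e$ is arbitrarily small.

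\smallskip

We return to the slicing by $t$, and perturb the metric so that it is generic on a large open cube containing $\bar I\times V$. Let $U_\pm$ be the open subsets of this cube where the sign $\pm$ is available. By Lemma~\ref{signs} they cover the cube, and $U_+\cap U_-$ contains $\Sigma$.

Choose functions $\varphi_\pm\ge0$, compactly supported in $U_\pm$, with $\varphi_++\varphi_-=1$ near $\bar I\times V$. Take their supports so close to $\bar I\times V$ that, within the slab $\bar I\times\R^3$, the parts outside $\bar I\times V$ lie in $U_+\cap U_-$. Near $\bar I\times V$ we have $\nabla\varphi_+=-\nabla\varphi_-$. So within this slab both gradients are supported in $U_+\cap U_-$.

By Lemma~\ref{divdiv} there is a tensor $T_0$, compactly supported in $I\times\operatorname{int}V$, with $(\dv\dv T_0)\mu$ close to $-4\pi^2\rho$. Let $\psi(t)\ge0$ be compactly supported in $I$ and equal to $1$ on $\supp T_0$. For a large constant $C'$ the tensors $C'\gamma\pm T_0$ are positive definite, and hence are sums of squares of the vectors of a smooth frame. Therefore
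$$
T_1=\psi\varphi_+(T_0+C'\gamma)+\psi\varphi_-(T_0-C'\gamma)
$$
is admissible. It satisfies
$$
\dv\dv T_1=\dv\dv T_0+\dv Y,\qquad Y=C'\psi\,\nabla(\varphi_+-\varphi_-),
$$
and $Y$ has compact support in $U_+\cap U_-$.

Using Lemma~\ref{divdiv} again, choose $T_2$ with compact support in $U_+\cap U_-$ and with $\dv\dv T_2$ close to $-\dv Y$. It is a cutoff function times a difference of two positive definite tensors. Since both signs are available on $U_+\cap U_-$, it is admissible. Lemma~\ref{large}, applied to $T=(T_1+T_2)/N$, completes the proof. \qed

\section{Closed four-manifolds}

We first observe that a four-form with integral zero on the connected manifold $M$ is a finite sum of forms, each of which is balanced in some chart diffeomorphic to $\R^4$. Indeed, the form is exact, so a partition of unity applied to a primitive reduces us to a compactly supported form $f\,dx$ on $\R^4$ with integral zero. Let $q(x_1)=\int f\,dx_2dx_3dx_4$, and let $\varphi(x_2,x_3,x_4)$ be a bump function with integral $1$. Then $(f-q\varphi)\,dx$ is balanced for $t=x_1$, and $q\varphi\,dx$ is balanced for $t=x_2$.

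\begin{proof}[Proof of Theorem B]
Fix $r$. Decompose $\alpha-e(g)$ as above, and apply Proposition~\ref{propE} to the summands in turn. This gives a metric $g'$ with $e(g')$ as close to $\alpha$ in $C^r$ as we wish. The form $\beta-p(g')$ may be large, but its integral is zero. Decompose it as well, and apply Proposition~\ref{propP} to its summands in turn. This brings the Pontryagin form close to $\beta$ and moves the Euler form arbitrarily little. Each of the finitely many steps changes the metric arbitrarily little in $C^0$, and the volume form arbitrarily little in $C^r$. Letting $r\to\infty$ gives the sequence $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Condition $(P_1)$ says that $2e\pm p>0$, so it implies $2\chi>3|\tau|$. Conversely, assume this inequality and let $g$ be any metric. Apply Theorem B with $\alpha$ and $\beta$ constant multiples of $\vol_g$. Then $2\alpha\pm\beta>0$, and so $g_i$ satisfies $(P_1)$ for large $i$.

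For the last statement we use the following theorem of LeBrun \cite{Le1}. If $X$ is a minimal complex surface of general type and $M=X\#k\overline{\CP}{}^2$, then every metric on $M$ satisfies $\int_Ms^2\ge32\pi^2c_1^2(X)$. If the metric also satisfies $(P_c)$ with $c<1$, then
$$
2\chi+3\tau\ge\frac{1-c}{8\pi^2}\int_M\frac{s^2}{12}\ge\frac{1-c}3\,c_1^2(X).
$$
Let $X\subset\CP^3$ be a smooth surface of degree $d\ge5$, with $d$ so large that $c_1^2(X)=d(d-4)^2>3/(1-c)$, and let $k=c_1^2(X)-1$. Then $M$ is simply connected, $2\chi+3\tau=1$ and $2\chi-3\tau=4\chi-1>0$. Thus $M$ satisfies the strict Hitchin--Thorpe inequality but has no metric with $(P_c)$.
\end{proof}

\end{document}
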